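\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\trace}{\mathrm{tr}}
\newcommand{\volume}{\mathrm{vol}}
\newcommand{\dv}{\,dV}
\newcommand{\psum}{\sum_{\lambda>2}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE\bfseries Instability of borderline Einstein metrics under Ricci flow}
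\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2mm}

\begin{abstract}
Kr\"oncke's stability theorems for compact Einstein metrics leave out the case in which the first eigenvalue of the Laplacian is twice the Einstein constant. We prove that such metrics are dynamically unstable in all dimensions $3\leq n\leq 34$, and in every dimension $n\geq3$ if they are homogeneous. In these cases we obtain a necessary and sufficient condition for dynamical stability. In particular, all Hermitian symmetric spaces of compact type except $\CP^1$ are dynamically unstable, which finishes the stability problem for simply connected compact symmetric spaces. The proof rests on a fourth variation of Perelman's shrinker entropy.
\end{abstract}

\section{Introduction}
Let $M^n$ be a compact connected manifold without boundary. The fixed points of the volume-normalized Ricci flow
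\begin{align}\label{flow}
\dot g(t)=-2\ric_{g(t)}+\frac2n\left(\fint_M\scal_{g(t)}\dv_{g(t)}\right)g(t)
\end{align}
are the Einstein metrics on $M$, and one would like to know which of them attract the flow. For the round sphere this goes back to Hamilton and Huisken \cite{Ham82,Ham88,Hui85}. For a general Einstein metric of positive scalar curvature, the question is governed by Perelman's shrinker entropy $\nu$ \cite{Per02}, whose second variation was computed by Cao, Hamilton and Ilmanen \cite{CHI04}. We use the following notions from \cite{Kro20}.

\begin{defn}
An Einstein metric $g$ is \emph{dynamically stable} if every $C^k$-neighbourhood $\mathcal U$ of $g$, $k\geq3$, contains a $C^{k+2}$-neighbourhood $\mathcal V$ such that each solution of \eqref{flow} starting in $\mathcal V$ is immortal and converges, modulo diffeomorphism, to an Einstein metric in $\mathcal U$. It is \emph{dynamically unstable} if some nontrivial ancient solution of \eqref{flow} converges to $g$, modulo diffeomorphism, as $t\to-\infty$.
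\end{defn}

Suppose that $n\geq3$, that $\ric_g=\mu g$ and that $(M,g)$ is not the round sphere. Let $\lambda_1$ be the smallest nonzero eigenvalue of the Laplacian. Extending work of Haslhofer and M\"uller \cite{HM14} on Ricci-flat metrics, Kr\"oncke \cite[Theorems 1.4 and 1.5]{Kro20} proved the following. If $g$ locally maximizes the Yamabe functional $g\mapsto Y(M,[g])$ and $\lambda_1>2\mu$, then $g$ is dynamically stable. If $g$ does not locally maximize the Yamabe functional, or if $\lambda_1<2\mu$, then $g$ is dynamically unstable.

This leaves the borderline case $\lambda_1=2\mu$, which is far from exotic: it contains every positive K\"ahler--Einstein manifold with a nonzero holomorphic vector field \cite{Mat57}. Here the second variation of $\nu$ is degenerate. Using the third variation, Kr\"oncke \cite[Theorem 1.7]{Kro20} showed that $g$ is dynamically unstable if some first eigenfunction satisfies $\int_Mv^3\dv\neq0$. This criterion applies to $\CP^N$, $N\geq2$ \cite{Kro20,KS19}, to $G_2$ \cite{Hal19} and to the Grassmannians $Gr_k(\C^N)$ with $N\neq2k$ \cite{HMW21}. To our knowledge it is still the only general criterion for the borderline case, see the survey \cite[Section 2.4]{SS25}. Hall, Murphy and Waldron \cite{HMW21} proved that the cubic integral vanishes identically on all other irreducible Hermitian symmetric spaces of compact type. They suggested that these spaces, apart from $\CP^1$, are nevertheless unstable.

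Our main result requires no assumption on the cubic integral.

\begin{thm}[Dynamical instability]\label{Thm1}
Let $(M^n,g)$, $n\geq3$, be a compact Einstein manifold with Einstein constant $\mu>0$ and $\lambda_1=2\mu$. Assume one of the following:
\begin{itemize}
\item[(i)] $n\leq34$;
\item[(ii)] $(M,g)$ is homogeneous;
\item[(iii)] $n\geq35$, and some $v$ with $\Delta v=2\mu v$ and $\fint_Mv^2\dv=1$ satisfies $\fint_Mv^4\dv\leq3+\frac4{n-14}$.
\end{itemize}
Then $g$ is not a local maximizer of $\nu$, and $(M,g)$ is dynamically unstable.
\end{thm}

The two-sphere, which is stable and has $\lambda_1=2\mu$, shows that the assumption $n\geq3$ is needed. In cases (i) and (ii), the theorem closes the gap between the two results of \cite{Kro20}.

\begin{thm}[Characterization of dynamical stability]\label{Thm2}
Let $(M^n,g)$, $n\geq3$, be a compact Einstein manifold with Einstein constant $\mu>0$, other than the round sphere. Suppose that $n\leq34$ or that $(M,g)$ is homogeneous. Then $g$ is dynamically stable if and only if it is a local maximizer of the Yamabe functional and $\lambda_1>2\mu$. Otherwise it is dynamically unstable.
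\end{thm}

For K\"ahler metrics, the eigenvalue condition can be read off from the complex structure.

\begin{cor}\label{Cor1}
A compact K\"ahler--Einstein manifold with $\mu>0$ and complex dimension $N\geq2$ is dynamically unstable if it is homogeneous, or if $N\leq17$ and it has a nonzero holomorphic vector field. In particular, every Hermitian symmetric space of compact type other than $\CP^1$ is dynamically unstable.
\end{cor}

This confirms the expectation of \cite{HMW21}. The symmetric spaces for which it is new are the Grassmannians $Gr_k(\C^{2k})$ with $k\geq2$, the quadrics $SO(N+2)/(SO(N)\times SO(2))$ and the spaces $SO(2N)/U(N)$ with $N\geq5$, and the two exceptional Hermitian symmetric spaces. An inhomogeneous example is the Mukai--Umemura threefold with its K\"ahler--Einstein metric \cite{Don08}. There the cubic integral vanishes, because $\mathfrak{su}(2)$ has no invariant cubic form.

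Together with the work of Cao and He \cite{CH15} and of Hall, Schwahn and Semmelmann \cite{HSS24}, Theorem \ref{Thm1} gives a complete list.

\begin{cor}\label{Cor2}
Among the simply connected compact symmetric spaces with their symmetric Einstein metrics, the following are dynamically stable, and all others are dynamically unstable:
\begin{itemize}
\item[(a)] the round spheres;
\item[(b)] the groups $Spin(N)$ with $N\geq7$, $F_4$, $E_6$, $E_7$ and $E_8$;
\item[(c)] the Grassmannians $SO(p+q)/(SO(p)\times SO(q))$ with $p\geq q\geq3$ and $p+q\geq7$;
\item[(d)] $G_2/SO(4)$, $F_4/Sp(3)\!\cdot\!SU(2)$, $E_6/PSp(4)$, $E_6/SU(6)\!\cdot\!SU(2)$, $E_7/(SU(8)/\{\pm1\})$,\\ $E_7/SO'(12)\!\cdot\!SU(2)$, $E_8/SO'(16)$ and $E_8/E_7\!\cdot\!SU(2)$.
\end{itemize}
\end{cor}

\begin{rem}
We do not know whether $\lambda_1=2\mu$ implies instability in every dimension $n\geq3$. A counterexample would have to be inhomogeneous and of dimension $n\geq35$, and each of its normalized first eigenfunctions would have to satisfy $\fint v^3=0$ and $\fint v^4>3+\frac{4}{n-14}$. Remark \ref{limit} explains why our estimates stop at $n=34$.
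\end{rem}

To prove Theorem \ref{Thm1}, we deform $g$ conformally by a first eigenfunction $v$ and add a correction of second order, which contains a multiple of the transverse traceless part of $dv\otimes dv$. The key point is that the fourth variation of $\nu$ along this curve depends only on the spectral decomposition of the function $v^2$. It contains no curvature term, and we need no information on the spectrum of the Einstein operator. Its positivity then reduces to inequalities in one real variable.

Second order corrections of such deformations appear in the rigidity theorems of Sun and Zhu \cite{SZ21} for $S^2\times S^2$ and of Li and Zhang \cite{LZ23} for $\CP^{2N-1}$. These build on \cite{Kro16} and solve the second order soliton equation explicitly on the space in question. Recently, Li \cite{Li26} constructed ancient flows which emerge from odd-dimensional complex projective spaces at the rate $|t|^{-1/2}$ associated with a quartic term. The change of variables in Section \ref{entropy} is the passage to the Einstein frame familiar from string theory. The spectral decomposition of the square of an eigenfunction is a standard tool in fourth moment theorems for diffusion operators \cite{Led12,ACP14}.

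\section{Notation and conventions}
Our sign conventions are those of \cite{Kro20}. Thus $\Delta=-\trace\nabla^2$ on functions, $\delta$ is minus the divergence, and $\Delta_E=\nabla^*\nabla-2\mathring R$ is the Einstein operator on symmetric $(0,2)$-tensors. A TT-tensor is a symmetric $(0,2)$-tensor $h$ with $\trace h=0$ and $\delta h=0$. TT-tensors are $L^2$-orthogonal to all tensors of the form $\nabla^2\xi+\eta g$.

From now on, $g$ is a fixed Einstein metric on $M^n$, $n\geq3$, scaled so that $\ric_g=g$. Objects without a subscript refer to $g$. We put
\begin{align*}
m=n-2,\qquad V=\volume(M,g),\qquad (h,k)=\fint_M\langle h,k\rangle\dv,\qquad\|h\|^2=(h,h),
\end{align*}
where $\fint_M=V^{-1}\int_M$. We also write
\begin{align*}
L=(n-1)\Delta-n,\qquad \ell(\lambda)=(n-1)\lambda-n .
\end{align*}
If $\lambda_1=2$, then $\ell$ has no zero on the spectrum of $\Delta$, so $L$ is invertible on $C^\infty(M)$.

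\section{The shrinker entropy}\label{entropy}
For a metric $\tilde g$, a function $f$ and $\tau>0$, let
\begin{align*}
\mathcal W(\tilde g,f,\tau)=\frac1{(4\pi\tau)^{n/2}}\int_M\left[\tau(|\nabla f|_{\tilde g}^2+\scal_{\tilde g})+f-n\right]e^{-f}\dv_{\tilde g}.
\end{align*}
The shrinker entropy $\nu(\tilde g)$ is the infimum of $\mathcal W(\tilde g,f,\tau)$ over all pairs $(f,\tau)$ with $(4\pi\tau)^{-n/2}\int_Me^{-f}\dv_{\tilde g}=1$. It is invariant under scaling and diffeomorphisms and nondecreasing along \eqref{flow}. We will use the following facts.

\begin{thm}[Kr\"oncke]\label{known}
Let $(M,g)$ be compact with $\ric_g=g$.
\begin{itemize}
\item[(i)] For $\tilde g$ in a $C^{2,\alpha}$-neighbourhood of $g$, the infimum $\nu(\tilde g)$ is attained by a unique pair $(f,\tau)\in C^{2,\alpha}(M)\times\R_+$, which depends analytically on $\tilde g$ \cite[Lemma 4.1]{Kro15}. For $\tilde g=g$, the function $f$ is constant and $\tau=\frac12$.
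\item[(ii)] If $g$ is not a local maximizer of $\nu$, it is dynamically unstable \cite[Theorem 1.3]{Kro15}.
\item[(iii)] If $n\geq3$, $\Delta v=2v$ and $\int_Mv^3\dv\neq0$, then $\nu((1+tv)g)>\nu(g)$ for all small $t\neq0$ of a suitable sign \cite[Proposition 9.1 and Corollary 9.2]{Kro20}.
\item[(iv)] Every critical point of $\nu$ which is sufficiently $C^{2,\alpha}$-close to $g$ has entropy $\nu(g)$. This is immediate from the \L ojasiewicz--Simon inequality \cite[Theorem 8.5]{Kro20}.
\end{itemize}
\end{thm}

Let $\mathcal G(\tilde g,f)=\mathcal W(\tilde g,f+b,\frac12)$, where the constant $b$ is determined by the constraint. Then $\mathcal G$ does not change if a constant is added to $f$, and by scaling,
\begin{align}\label{nuG}
\nu(\tilde g)=\inf\left\{\mathcal G(e^\rho\tilde g,f)\mid f\in C^\infty(M),\ \rho\in\R\right\}.
\end{align}
For a metric $\gamma$ and a function $\phi$, we define
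\begin{align*}
\mathcal S(\gamma,\phi)=\frac1V\int_M\left[\scal_\gamma-m|\nabla\phi|_\gamma^2+m(2\phi-1)e^{2\phi}\right]\dv_\gamma,\qquad
\mathcal Z(\gamma,\phi)=\frac1V\int_Me^{2\phi}\dv_\gamma .
\end{align*}

\begin{lem}\label{frame}
We have
\begin{align*}
\mathcal G(e^{2\phi}\gamma,m\phi)=\nu(g)-1+\frac{\mathcal S(\gamma,\phi)}{2\mathcal Z(\gamma,\phi)}+\log\mathcal Z(\gamma,\phi).
\end{align*}
\end{lem}
\begin{proof}
Put $\tilde g=e^{2\phi}\gamma$ and $f=m\phi$. Then $e^{-f}\dv_{\tilde g}=e^{2\phi}\dv_\gamma$, so $e^b=(2\pi)^{-n/2}V\mathcal Z$. The conformal transformation law of the scalar curvature gives
\begin{align*}
e^{2\phi}\left(\scal_{\tilde g}+|\nabla f|^2_{\tilde g}\right)=\scal_\gamma+2(n-1)\Delta_\gamma\phi-m|\nabla\phi|^2_\gamma .
\end{align*}
Hence $\mathcal G=\frac{\mathcal S+m\mathcal Z}{2\mathcal Z}+b-n$, which is the claimed formula up to an additive constant. The constant is found by inserting $(\gamma,\phi)=(g,0)$, where $\mathcal S=2$, $\mathcal Z=1$ and $\mathcal G=\nu(g)$.
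\end{proof}

The first variation of $\mathcal S$ in $\phi$ and in the conformal factor of $\gamma$ is
\begin{align}\label{firstS}
\frac d{ds}\bigg\vert_{s=0}\mathcal S(e^{2s\psi}\gamma,\phi+s\chi)=\frac mV\int_M(\mathcal E_1\psi-2\mathcal E_2\chi)\dv_\gamma,
\end{align}
where
\begin{align*}
\mathcal E_1=\scal_\gamma-m|\nabla\phi|_\gamma^2+n(2\phi-1)e^{2\phi},\qquad\mathcal E_2=\Delta_\gamma\phi-2\phi e^{2\phi}.
\end{align*}
Since $\nu$ is an infimum, a test function gives only an upper bound for it. The next lemma provides the lower bound that we need.

\begin{lem}\label{approx}
Let $(\gamma_t,\phi_t)$ be a smooth curve with $(\gamma_0,\phi_0)=(g,0)$ along which $\mathcal E_1$ and $\mathcal E_2$ are $O(t^3)$ in $C^0$. Then $g_t=e^{2\phi_t}\gamma_t$ satisfies
\begin{align*}
\nu(g_t)=\nu(g)+\log\frac{\mathcal S(\gamma_t,\phi_t)}2+O(t^6).
\end{align*}
\end{lem}
\begin{proof}
For $\rho\in\R$ and $f$ with $\int_Mf\dv=0$, let $G_t(f,\rho)=\mathcal G(e^\rho g_t,m\phi_t+f)$. By \eqref{nuG}, $\nu(g_t)=\inf G_t$. Along the curve we have
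\begin{align*}
\mathcal S-2\mathcal Z=\frac1V\int_M(\mathcal E_1+2\mathcal E_2)\dv_{\gamma_t}=O(t^3).
\end{align*}
As $z-1-\log z=O((z-1)^2)$, Lemma \ref{frame} yields
\begin{align*}
G_t(0,0)=\nu(g)+\log\frac{\mathcal S(\gamma_t,\phi_t)}2+O(t^6).
\end{align*}
It remains to compare $G_t(0,0)$ with $\inf G_t$.

In the variables of Lemma \ref{frame}, the pair $(f,\rho)$ corresponds to $(e^{\rho-2f/m}\gamma_t,\phi_t+f/m)$. Thus \eqref{firstS} applies, and
\begin{align*}
dG_t\vert_{(0,0)}=\frac{d\mathcal S}{2\mathcal Z}+\left(1-\frac{\mathcal S}{2\mathcal Z}\right)\frac{d\mathcal Z}{\mathcal Z}
\end{align*}
is $O(t^3)$ as a linear form on $L^2\times\R$. At $t=0$, we have
\begin{align*}
G_0(f,\rho)=\frac{\fint_M[\frac12e^{-\rho}(n+|\nabla f|^2)+f]e^{-f}\dv}{\fint_Me^{-f}\dv}+\frac n2\rho+\log\fint_Me^{-f}\dv+\mathrm{const}.
\end{align*}
The quadratic Taylor term of this expression at $(0,0)$ is $\frac n4\rho^2+\frac12(\|\nabla f\|^2-\|f\|^2)$. It is coercive on $H^1\times\R$ because $\lambda_1>1$ by the Lichnerowicz estimate.

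The integrands in $G_t$ are at most quadratic in $\nabla f$, with coefficients depending smoothly on $(t,f,\rho)$. Therefore the Hessian of $G_t$, as a bilinear form on $H^1\times\R$, depends continuously on $(t,f,\rho)\in\R\times C^1\times\R$, and it is uniformly coercive near the origin. By Theorem \ref{known} (i), the minimizer $(f_t,\rho_t)$ of $G_t$ tends to $(0,0)$ in $C^{2,\alpha}\times\R$ as $t\to0$. With $r=\|f_t\|_{H^1}+|\rho_t|$, Taylor's formula along the segment from $(0,0)$ to $(f_t,\rho_t)$ gives positive constants $C_i$ such that
\begin{equation*}
G_t(0,0)\geq\nu(g_t)\geq G_t(0,0)-C_1|t|^3r+C_2r^2\geq G_t(0,0)-C_3t^6.\qedhere
\end{equation*}
\end{proof}

\section{A fourth variation of the shrinker entropy}\label{fourth}
In this section and the next, we assume that $\lambda_1=2$ and fix a function $v$ such that
\begin{align}\label{assumption}
\Delta v=2v,\qquad\|v\|=1,\qquad v^2\perp\ker(\Delta-2).
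\end{align}
For an eigenvalue $\lambda$ of $\Delta$, let $a_\lambda$ be the squared norm of the projection of $v^2$ to the corresponding eigenspace. Then $a_0=1$, and all other nonzero $a_\lambda$ have $\lambda>2$. All sums below run over the eigenvalues $\lambda\neq2$. They converge absolutely because $v^2$ is smooth.

Let $P=dv\otimes dv$. The eigenvalue equation gives
\begin{align}\label{trdiv}
\trace P=|\nabla v|^2=\left(2-\tfrac12\Delta\right)v^2,\qquad
\delta P=d\left(v^2-\tfrac12|\nabla v|^2\right)=\tfrac14\,d\Delta v^2 .
\end{align}
We define
\begin{align*}
\xi=L^{-1}\left(2+\tfrac m4\Delta\right)v^2,\qquad\eta=(\Delta-1)\xi-\tfrac14\Delta v^2,\qquad\beta=P-\nabla^2\xi-\eta g .
\end{align*}
Note that by \eqref{trdiv},
\begin{align}\label{Lxi}
2L\xi=2nv^2-m|\nabla v|^2 .
\end{align}

\begin{lem}\label{TT}
The tensor $\beta$ is a TT-tensor, and
\begin{align*}
\|\beta\|^2=\sum_\lambda a_\lambda\left[\frac{(4-\lambda)^2}4-\sigma(\lambda)\right],\qquad
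(\beta,\Delta_E\beta)=\sum_\lambda a_\lambda\left[\frac{(4-\lambda)^3}8-(\lambda-2)\sigma(\lambda)\right],
\end{align*}
where
\begin{align*}
\sigma(\lambda)=\frac{n\lambda^3-20\lambda^2+96\lambda-64}{16\,\ell(\lambda)} .
\end{align*}
\end{lem}
\begin{proof}
By \eqref{trdiv} and Lemma \ref{commute},
\begin{align*}
\delta\beta=d\left(\tfrac14\Delta v^2-(\Delta-1)\xi+\eta\right)=0,\qquad
\trace\beta=\left(2-\tfrac12\Delta\right)v^2-L\xi+\tfrac n4\Delta v^2=0 .
\end{align*}
For $j=0,1$, Lemma \ref{commute} shows that $\Delta_E^j(P-\beta)=\nabla^2(\Delta-2)^j\xi+((\Delta-2)^j\eta)g$. This tensor is orthogonal to $\beta$, and therefore
\begin{align}\label{split}
(\beta,\Delta_E^j\beta)=(P,\Delta_E^jP)-(P,\Delta_E^j(P-\beta)).
\end{align}
By \eqref{trdiv} and integration by parts, the last term is
\begin{align*}
(P,\Delta_E^j(P-\beta))&=\tfrac14\left(\Delta^2v^2,(\Delta-2)^j\xi\right)+\left((2-\tfrac12\Delta)v^2,(\Delta-2)^j\eta\right)\\
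&=\sum_\lambda a_\lambda(\lambda-2)^j\left[\frac{m\lambda+8}{4\ell(\lambda)}\left(\frac{\lambda^2}4+\frac{(4-\lambda)(\lambda-1)}2\right)-\frac{\lambda(4-\lambda)}8\right],
\end{align*}
and the square bracket equals $\sigma(\lambda)$.

We turn to the first term in \eqref{split}. Let $s=|\nabla v|^2$. Then $\|P\|^2=\|s\|^2=\frac14\sum a_\lambda(4-\lambda)^2$. Since $P$ has rank at most one, $\langle\mathring RP,P\rangle=0$ by the antisymmetry of the curvature tensor. Moreover,
\begin{align*}
|\nabla P|^2=2s|\nabla^2v|^2+\tfrac12|\nabla s|^2,\qquad|\nabla^2v|^2=s-\tfrac12\Delta s,
\end{align*}
where the second identity is the Bochner formula for $v$. Consequently,
\begin{equation*}
(P,\Delta_EP)=\|\nabla P\|^2=\left(s,(2-\tfrac12\Delta)s\right)=\tfrac18\sum_\lambda a_\lambda(4-\lambda)^3.\qedhere
\end{equation*}
\end{proof}

By \eqref{assumption}, there is a smooth function $w$ with $(\Delta-2)w=4v^2$. For a parameter $c\in\R$ and small $t$, we put
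\begin{align}\label{curve}
\phi_t=tv+t^2w,\qquad\gamma_t=e^{-2t^2\xi}\left(g+2cm\,t^2\beta\right),\qquad g_t=e^{2\phi_t}\gamma_t .
\end{align}

\begin{prop}[Fourth variation of $\nu$]\label{fourthnu}
Along the curve \eqref{curve},
\begin{align*}
\nu(g_t)=\nu(g)+\frac m2\,q_c\,t^4+O(t^5),\qquad q_c=\sum_\lambda a_\lambda F_c(\lambda),
\end{align*}
where, with $y=\lambda-2$,
\begin{align}\label{Fc}
F_c(\lambda)=2+\frac{12}y+m\left[\frac{(1-cy)^2\sigma(\lambda)}y-\frac{\lambda^2}{8y}+\frac c2(4-\lambda)^2-\frac{c^2}8(4-\lambda)^3\right].
\end{align}
\end{prop}
\begin{proof}
We will use the expansion
\begin{align*}
(2\phi-1)e^{2\phi}=-1+2\phi^2+\tfrac83\phi^3+2\phi^4+O(\phi^5).
\end{align*}
By Lemma \ref{einsteinhilbert}, \eqref{Lxi} and the choice of $w$,
\begin{align*}
\mathcal E_1&=t^2\left(-2L\xi-m|\nabla v|^2+2nv^2\right)+O(t^3)=O(t^3),\\
\mathcal E_2&=t(\Delta-2)v+t^2\left((\Delta-2)w-4v^2\right)+O(t^3)=O(t^3).
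\end{align*}
Thus Lemma \ref{approx} applies, and it suffices to show that $\mathcal S(\gamma_t,\phi_t)=2+mq_ct^4+O(t^5)$.

Lemma \ref{einsteinhilbert}, with $u=-\xi$, $k=2cm\beta$ and $s=t^2$, gives
\begin{align*}
\mathcal S(\gamma_t,0)=2+mt^4\left[(\xi,L\xi)-mc^2(\beta,\Delta_E\beta)\right]+O(t^6).
\end{align*}
The remaining part of $\mathcal S$ is
\begin{align*}
\mathcal S(\gamma_t,\phi_t)-\mathcal S(\gamma_t,0)=\frac mV\int_M\left[-|\nabla\phi_t|^2_{\gamma_t}+2\phi_t^2+\tfrac83\phi_t^3+2\phi_t^4\right]\dv_{\gamma_t}+O(t^5).
\end{align*}
Its terms of order $t^2$ and $t^3$ vanish, because $\Delta v=2v$ and $(v^2,v)=0$. Since $\trace\beta=0$, its term of order $t^4$ is $mt^4$ times
\begin{align*}
2\|v^2\|^2+8(v^2,w)-(w,(\Delta-2)w)+2cm(\beta,P)-(\xi,2nv^2-m|\nabla v|^2).
\end{align*}
We add the two contributions and use \eqref{Lxi}, $(\Delta-2)w=4v^2$ and $(\beta,P)=\|\beta\|^2$. This gives $\mathcal S(\gamma_t,\phi_t)=2+mqt^4+O(t^5)$ with
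\begin{align*}
q&=2\|v^2\|^2+4(v^2,w)-(\xi,L\xi)+m\left[2c\|\beta\|^2-c^2(\beta,\Delta_E\beta)\right]\\
&=\sum_\lambda a_\lambda\left[2+\frac{16}y-\frac{(m\lambda+8)^2}{16\ell(\lambda)}\right]+m\left[2c\|\beta\|^2-c^2(\beta,\Delta_E\beta)\right].
\end{align*}
Finally, we have
\begin{align*}
\frac4y-\frac{(m\lambda+8)^2}{16\ell(\lambda)}=\frac my\left(\sigma(\lambda)-\frac{\lambda^2}8\right),
\end{align*}
since both sides become $m(-m\lambda^3+(2m-16)\lambda^2+96\lambda-64)$ after multiplication by $16y\ell(\lambda)$. Inserting this identity and Lemma \ref{TT}, we obtain $q=q_c$.
\end{proof}

\section{Some technical estimates}\label{estimates}
We now look for values of $c$ with $q_c>0$. Throughout, we write
\begin{align*}
K=\fint_Mv^4\dv,\qquad x=\lambda-4,\qquad y=\lambda-2 .
\end{align*}
Note that $K>1$, as $v^2$ is not constant.

\begin{lem}\label{moments}
We have
\begin{align*}
\psum a_\lambda=K-1,\qquad\psum a_\lambda x=\tfrac43(3-K),\qquad\psum a_\lambda y=\tfrac23(K+3).
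\end{align*}
In particular, $\psum a_\lambda(3y-2)=8$.
\end{lem}
\begin{proof}
All of these follow from $a_0=1$, $\sum a_\lambda=K$ and
\begin{equation*}
\sum_\lambda\lambda a_\lambda=\|\nabla v^2\|^2=\tfrac43(\nabla v^3,\nabla v)=\tfrac83K.\qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{sigma}
Let $\lambda>2$. Then $\sigma(\lambda)\geq\frac{\lambda^3}{16(\lambda-1)}$. If $n\leq34$, we also have $\sigma(\lambda)\geq\frac{4y+3}8$.
\end{lem}
\begin{proof}
The identity
\begin{align*}
\sigma(\lambda)=\frac{\lambda^3}{16(\lambda-1)}+\frac{(\lambda^2-10\lambda+8)^2}{16(\lambda-1)\ell(\lambda)}
\end{align*}
proves the first claim. It also shows that $\sigma(\lambda)$ is nonincreasing in $n$, because $\ell(\lambda)$ is positive and increasing in $n$. So it suffices to prove the second claim for $n=34$, where
\begin{align*}
\sigma(\lambda)=\frac{17y^3+92y^2+212y+160}{8(33y+32)}.
\end{align*}
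In this case,
\begin{align*}
8(33y+32)\left(\sigma(\lambda)-\tfrac{4y+3}8\right)&=17y^3-40y^2-15y+64\\
&=\left(y-\tfrac74\right)^2\left(17y+\tfrac{39}2\right)+\tfrac{19}{16}y+\tfrac{137}{32}>0.\qedhere
\end{align*}
\end{proof}

\begin{prop}[Estimate for small fourth moment]\label{small}
Let $n\geq4$. Then
\begin{align}\label{linear}
q_{1/2}\geq4+\frac{16}n-(n-14)(K-3).
\end{align}
Moreover, $q_{1/2}>0$ whenever $K\leq3$.
\end{prop}
\begin{proof}
Since $\sigma(0)=\frac4n$, we have $F_{1/2}(0)=2m-12+\frac{16}n$. Now let $\lambda>2$. Using $\frac{12}y=6-3x+\frac{3x^2}y$ and $\lambda^2=x^2+8y$, we rewrite \eqref{Fc} as
\begin{align*}
F_{1/2}(\lambda)=8-m-3x+\frac{3x^2}y+mx^2\left[\frac{2\sigma(\lambda)-1}{8y}+\frac{x+8}{32}\right].
\end{align*}
By Lemma \ref{sigma},
\begin{align*}
\frac{2\sigma(\lambda)-1}{8y}\geq\frac{\lambda^2+2\lambda-4}{64(\lambda-1)}\geq\frac{\lambda+2}{64}=\frac{x+6}{64}.
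\end{align*}
Hence $F_{1/2}(\lambda)\geq8-m-3x+\Phi(x)$, where
\begin{align*}
\Phi(x)=\frac{3x^2}{x+2}+\frac m{64}\,x^2(3x+22)
\end{align*}
is nonnegative and convex on $(-2,\infty)$. Summing with the help of Lemma \ref{moments}, we get
\begin{align}\label{withPhi}
q_{1/2}\geq4+\frac{16}n-(n-14)(K-3)+\psum a_\lambda\Phi(x).
\end{align}
This proves \eqref{linear}.

Suppose now that $K\leq3$. The mean of $x$ with respect to the weights $a_\lambda$, $\lambda>2$, is $\bar x=\frac{4(3-K)}{3(K-1)}\geq0$. It satisfies
\begin{align*}
(3\bar x+4)(K-1)=8,\qquad(3\bar x+4)(K-3)=-6\bar x .
\end{align*}
We apply Jensen's inequality to the sum in \eqref{withPhi} and obtain
\begin{align*}
(3\bar x+4)\,q_{1/2}\geq\left(4+\frac{16}n\right)(3\bar x+4)+6(n-14)\bar x+8\Phi(\bar x).
\end{align*}
Since $24\bar x^2-(18\bar x-12)(\bar x+2)=6(\bar x-2)^2$ and $\bar x\geq0$, we have $8\Phi(\bar x)\geq18\bar x-12+\frac{11m}4\bar x^2$. Moreover, $6n+\frac{48}n\geq36$ for $n\geq4$. It follows that
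\begin{align*}
(3\bar x+4)\,q_{1/2}\geq4+\frac{64}n+\left(6n+\frac{48}n-54\right)\bar x+\frac{11m}4\bar x^2\geq\frac{64}n-18\bar x+\frac{11m}4\bar x^2 .
\end{align*}
The right hand side is positive, as its discriminant is $324-704\frac mn\leq324-352<0$.
\end{proof}

\begin{prop}[Estimate for large fourth moment]\label{large}
If $n\leq34$ and $K\geq3$, then $q_{1/4}\geq\frac5{51}$.
\end{prop}
\begin{proof}
Let
\begin{align*}
A=\sum_\lambda a_\lambda\left(2+\frac{12}y\right)=-4+\psum a_\lambda\left(2+\frac{12}y\right).
\end{align*}
By the Cauchy--Schwarz inequality and Lemma \ref{moments},
\begin{align*}
A\geq2K-6+\frac{18(K-1)^2}{K+3}\geq12,
\end{align*}
since the middle expression is increasing for $K\geq3$.

At $\lambda=0$, we have $F_{1/4}(0)=-4+\frac{3m}2-\frac{9m}{2n}$. For $\lambda>2$, Lemma \ref{sigma} gives $F_{1/4}(\lambda)\geq2+\frac{12}y+m\Psi(y)$, where
\begin{align*}
\Psi(y)&=\frac{(4-y)^2(4y+3)}{128y}-\frac{(y+2)^2}{8y}+\frac{(2-y)^2}8-\frac{(2-y)^3}{128}\\
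&=\frac{y^4+14y^3-97y^2+32y-16}{128y}.
\end{align*}
With $z=y-\frac32$, we compute
\begin{align*}
4y\left[2+\frac{12}y+32\Psi(y)+\frac{119}{24}(3y-2)\right]&=y^4+14y^3-\tfrac{75}2y^2+\tfrac13y+32\\
&=z^2\left(y^2+17y+\tfrac{45}4\right)-\tfrac{25}6z+\tfrac7{16}\\
&\geq\tfrac{45}4z^2-\tfrac{25}6z+\tfrac7{16}.
\end{align*}
This is positive because $\frac{625}{36}<\frac{315}{16}$. We sum the square bracket against the weights $a_\lambda$, $\lambda>2$. By the last identity of Lemma \ref{moments}, we find
\begin{align*}
A+4+32\psum a_\lambda\Psi(y)+\frac{119}3\geq0 .
\end{align*}
Therefore,
\begin{align*}
q_{1/4}\geq A+\frac{3m}2-\frac{9m}{2n}-\frac m{32}\left(A+\frac{131}3\right)=\left(1-\frac m{32}\right)A+\frac m{32}\cdot\frac{13}3-\frac{9m}{2n}.
\end{align*}
Since $m\leq32$, $A\geq\frac{13}3$ and $\frac{9m}{2n}\leq\frac{72}{17}$, we conclude that $q_{1/4}\geq\frac{13}3-\frac{72}{17}=\frac5{51}$.
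\end{proof}

\begin{rem}\label{limit}
A different choice of $c$ alone would not extend the range of dimensions. For $n=35$, the weights $a_0=1$, $a_{18/5}=\frac{20}7$ satisfy Lemma \ref{moments} with $K=\frac{27}7$. Numerically, they give
\begin{align*}
q_c\approx-4.4503+33\,(1.2357\,c-2.8400\,c^2),
\end{align*}
whose maximum is about $-0.015$. We do not claim that these weights come from a manifold.
\end{rem}

\section{Dynamical stability and instability}
\begin{proof}[Proof of Theorem \ref{Thm1}]
We may assume that $\mu=1$. The case $n=3$ does not occur. Indeed, $g$ would have constant curvature $\frac12$, so all eigenvalues of $\Delta$ would be of the form $\frac12j(j+2)$ with an integer $j\geq0$, and none of these equals $2$. So let $n\geq4$. We will find a smooth curve $g_t$ with $g_0=g$ and $\nu(g_t)>\nu(g)$ for small $t>0$. The theorem then follows from Theorem \ref{known} (ii).

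Let $E=\ker(\Delta-2)$. If the cubic form $v\mapsto\int_Mv^3\dv$ does not vanish on $E$, such a curve is provided by Theorem \ref{known} (iii). Otherwise, polarization shows that $v^2\perp E$ for all $v\in E$, so every unit vector of $E$ satisfies \eqref{assumption}. By Proposition \ref{fourthnu}, it suffices to find a unit vector $v\in E$ and $c\in\R$ with $q_c>0$.

In case (i), any unit vector will do. We use Proposition \ref{small} if $K\leq3$ and Proposition \ref{large} if $K\geq3$. In case (iii), inequality \eqref{linear} gives $q_{1/2}\geq\frac{16}n$.

In case (ii), let $v_1,\ldots,v_d$ be an orthonormal basis of $E$. The function $\sum_iv_i^2$ does not depend on the choice of this basis. It is therefore invariant under all isometries, hence constant and equal to $d$. For $X\in\R^d$, the average of $\langle\omega,X\rangle^4$ over $\omega\in S^{d-1}$ is $\frac{3|X|^4}{d(d+2)}$. Thus the average of
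\begin{align*}
\fint_M\Big(\sum_i\omega_iv_i\Big)^4\dv
\end{align*}
over $\omega\in S^{d-1}$ is $\frac{3d}{d+2}<3$. So some unit vector $v\in E$ has $K<3$, and $q_{1/2}>0$ by Proposition \ref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
If $g$ is a local maximizer of the Yamabe functional and $\lambda_1>2\mu$, it is dynamically stable by \cite[Theorem 1.4]{Kro20}. If $g$ is not such a maximizer, or if $\lambda_1<2\mu$, then it is dynamically unstable and not dynamically stable, by \cite[Theorem 1.5]{Kro20} and the discussion following that theorem.

Let $\lambda_1=2\mu$. By Theorem \ref{Thm1}, $g$ is dynamically unstable. The proof of that theorem gives metrics $g_t$, arbitrarily close to $g$ in every $C^k$-norm, with $\nu(g_t)>\nu(g)$. By monotonicity of $\nu$ and Theorem \ref{known} (iv), the flow starting at $g_t$ cannot converge modulo diffeomorphism to an Einstein metric close to $g$. Hence $g$ is not dynamically stable.
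\end{proof}

\section{Dynamical instability of Hermitian symmetric spaces}
\begin{proof}[Proof of Corollary \ref{Cor1}]
On a compact K\"ahler--Einstein manifold with $\mu>0$, we have $\lambda_1\geq2\mu$, with equality if and only if there is a nonzero holomorphic vector field \cite{Mat57}, see also \cite[Chapter 11]{Bes08}. In the homogeneous case such a field exists, because Killing fields on compact K\"ahler manifolds are holomorphic. Now Theorem \ref{Thm1} (i) or (ii) applies, with $n=2N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor2}]
Round spheres are dynamically stable \cite{Ham82,Ham88,Hui85}. On a product of positive Einstein manifolds, the second variation of $\nu$ has a positive direction \cite{CHI04}, so reducible spaces are dynamically unstable by Theorem \ref{known} (ii). Cao and He \cite[Theorem 4.3]{CH15} divide the irreducible spaces other than the spheres into three classes.

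In the first class, the second variation of $\nu$ has a positive direction, and Theorem \ref{known} (ii) applies again.

In the second class, it is nonpositive but degenerate. This class consists of the spaces $SU(N)/SO(N)$, $N\geq3$, and of spaces with $\lambda_1=2\mu$. The former are dynamically unstable by \cite[Corollary 6.6]{HSS24}, and the latter by Theorem \ref{Thm1} (ii).

The third class consists of the spaces in (b), (c) and (d). They have $\lambda_1>2\mu$, and $\Delta_E$ is positive on their TT-tensors. The latter condition makes them local maximizers of the Yamabe functional, see \cite[Section 1]{Kro20}. They are therefore dynamically stable by \cite[Theorem 1.4]{Kro20}.
\end{proof}

\appendix
\section{Variational formulas}
We collect the standard formulas used above. As before, $\ric_g=g$.

\begin{lem}\label{commute}
For smooth functions $\xi$ and $\eta$,
\begin{align*}
\delta\nabla^2\xi&=d(\Delta-1)\xi,&\delta(\eta g)&=-d\eta,\\
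\Delta_E\nabla^2\xi&=\nabla^2(\Delta-2)\xi,&\Delta_E(\eta g)&=((\Delta-2)\eta)g.
\end{align*}
\end{lem}
\begin{proof}
The first formula is the Ricci identity, and the second is clear. The other two hold because $\Delta_E+2$ is the Lichnerowicz Laplacian, which on an Einstein manifold commutes with the maps $\xi\mapsto\nabla^2\xi$ and $\eta\mapsto\eta g$ \cite{Lic61}.
\end{proof}

\begin{lem}\label{einsteinhilbert}
Let $u$ be a smooth function, let $k$ be a TT-tensor and put $\gamma(s)=e^{2su}(g+sk)$. Then
\begin{align*}
\scal_{\gamma(s)}&=n+2sLu+O(s^2),\\
\mathcal S(\gamma(s),0)&=2+s^2\left[m(u,Lu)-\tfrac14(k,\Delta_Ek)\right]+O(s^3).
\end{align*}
\end{lem}
\begin{proof}
By \cite[Theorem 1.174]{Bes08}, the variations at $g$ are $\scal'(2ug)=2Lu$, $\scal'(k)=0$ and $\ric'(k)=\frac12\Delta_Ek+k$. This proves the first formula.

The first variation of $\mathcal S(\gamma,0)=V^{-1}\int_M(\scal_\gamma-m)\dv_\gamma$ in the direction $h$ is
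\begin{align*}
-\frac1V\int_M\langle B_\gamma,h\rangle_\gamma\dv_\gamma,\qquad B_\gamma=\ric_\gamma-\tfrac12(\scal_\gamma-m)\gamma .
\end{align*}
Since $B_g=0$, the metric $g$ is a critical point. Hence the coefficient of $s^2$ is $-\frac12(B'(h),h)$ with $h=2ug+k$, and $(B'(\cdot),\cdot)$ is a symmetric bilinear form. We have $B'(k)=\frac12\Delta_Ek$. This tensor is trace-free, so the mixed terms vanish. Finally, $\trace_\gamma B_\gamma=-\frac m2(\scal_\gamma-n)$ gives $\trace B'(2ug)=-mLu$, and the second formula follows.
\end{proof}

\end{document}
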